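\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\vspace{4pt}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\hgt}{\mathrm{ht}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal log discrepancies and the growth of arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the growth of the arc Hilbert--Poincar\'e series of a log canonical local complete intersection computes its minimal log discrepancy. For all other complete intersections the series is exponentially larger, and the excess comes from nilpotent functions. We also prove that an arbitrary variety with reduced arc scheme has embedding dimension and multiplicity bounded in terms of its dimension.
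\end{abstract}
\maketitle

\section{Introduction}

This article is about the \textit{scheme structure} of arc spaces in characteristic zero.

\bigskip

Kolchin's theorem says that the arc scheme $\cL(X)$ of an irreducible variety $X$ is irreducible, but $\cL(X)$ need not be reduced. Nicaise and Sebag \cite[Remark after 2.3]{NS} asked which varieties have a reduced arc scheme, and what the non-reduced structure means geometrically. The arc scheme is reduced for local complete intersections with rational singularities \cite{Mu} and for generic determinantal varieties \cite{LS}. It is non-reduced for singular plane curves \cite{Se}.

Bruschek, Mourtada and Schepers \cite{BMS} introduced an invariant which sees the nilpotents: the Hilbert series $H_{X,x}(q)$ of the fiber of $\cL(X)$ over a closed point $x$ of $X$. At a smooth point of dimension $d$ it equals $\Pi(q)^d$, where
$$\Pi(q)=\prod_{j\geq 1}(1-q^j)^{-1}.$$
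For $\Spec k[y]/(y^2)$ it is the first Rogers--Ramanujan series. It has also been computed for normal crossings, rational double points and canonical hypersurfaces of maximal multiplicity \cite{BMS,Mo}, and series of this kind occur as indices of superconformal field theories \cite{KLS}. These computations use explicit Gr\"obner bases or regular sequences, which are not available for a general singularity.

Our main result (Theorem \ref{main}) applies to every local complete intersection $X$, say of dimension $d$. If $X$ is log canonical at $x$, then
\begin{equation}\label{formula}
H_{X,x}(q)\asymp (1-q)^{\mld_x(X)-d}\,\Pi(q)^d\qquad (q\to 1^-),
\end{equation}
where $\mld_x(X)$ is the minimal log discrepancy. If it is not, then $H_{X,x}(q)/\Pi(q)^d$ grows exponentially in $(1-q)^{-1}$. Hence the series determines the minimal log discrepancy. This gives a meaning to the size of the nilradical: it accounts for an exponential factor in $H_{X,x}$ exactly at the points which are not log canonical (Corollary \ref{nil}).

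The link with discrepancies is the following theorem of Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY,EM}. It only involves the dimensions of the jet schemes, whereas $H_{X,x}$ depends on all their embedded components and multiplicities.

\begin{theorem}[Ein--Musta\c{t}\u{a}--Yasuda]\label{emy}
Let $X$ be a local complete intersection of dimension $d$, and let $\cL_m(X)_x$ be the fiber of its $m$-jet scheme over a closed point $x$. Then
$$d-\mld_x(X)=\sup_{m\geq 0}\,\bigl(\dim \cL_m(X)_x-dm\bigr).$$
\end{theorem}

\bigskip

Our methods also apply to varieties which are not complete intersections. We prove that, if $X$ is \textit{any} variety of dimension $d$ with reduced arc scheme, then its embedding dimensions and multiplicities are bounded by a function of $d$ (Theorem \ref{bounded}). No such bound holds for rational, or even terminal, singularities. We do not obtain a complete characterization of the varieties with reduced arc scheme, and our bound for the multiplicity is not explicit.

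Several ingredients have classical models. Lemma \ref{cut} is an inequality of Golod--Shafarevich type. Growth rates of $q$-series are commonly expressed by dilogarithms in conformal field theory \cite{NRT}. The proof of Proposition \ref{fat} uses the functional realization of Feigin and Stoyanovsky \cite{FS}, and the limits of ideals in Theorem \ref{compact} are those of de Fernex and Musta\c{t}\u{a} \cite{dFM}.

\bigskip

The paper is organized as follows. Section \ref{sec-def} defines arc algebras and their growth, and Section \ref{sec-basic} contains the basic estimates. In Section \ref{sec-val} we attach to a divisorial valuation a lower bound for the growth, which is our main tool. Complete intersections are treated in Section \ref{sec-lci} and arbitrary varieties in Section \ref{sec-red}. We end with some examples.

\subsection*{Notation}

The field $k$ is algebraically closed of characteristic zero. A variety is a reduced separated $k$-scheme of finite type. A \textit{complete local algebra} is a non-zero quotient of some $k[[x_1,\ldots,x_n]]$; its maximal ideal is denoted by $\m$.

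Let $X$ be a local complete intersection, not necessarily reduced. Near a closed point $x$, embed it in a smooth variety $M$ of dimension $\geq 2$, with codimension $r$ and ideal $\mathcal{I}$. We put
$$\mld_x(X)=\inf_E\,\bigl(A_M(E)-r\,\mathrm{ord}_E(\mathcal{I})\bigr),$$
where $E$ runs through the prime divisors over $M$ with center $\{x\}$ and $A_M(E)$ is the log discrepancy. This is a non-negative integer or $-\infty$. In the first case $X$ is called \textit{log canonical} at $x$. For normal $X$ these are the usual notions, by inversion of adjunction \cite{EM}.

We always write $q=e^{-\eps}$ with $\eps>0$. The notation $f\asymp g$ means that $f/g$ stays between two positive constants as $q\to 1^-$. We put $\Pi(q)^d=\sum_w p_d(w)q^w$ and $\Li(y)=\sum_{s\geq 1}y^s/s^2$.

\section{Arc algebras}\label{sec-alg}

\subsection{Definition}\label{sec-def}

Let $P=k[[x_1,\ldots,x_n]]$ and let $R=P/I$ be a complete local algebra.

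\vspace{5pt}\noindent $\ast$ We put $P_\infty=P[x_{ij}]_{1\leq i\leq n,\,j\geq 1}$. It is graded by giving weight $0$ to $P$ and weight $j$ to $x_{ij}$. It carries the derivation $\partial$ defined by $\partial f=\sum_i(\partial f/\partial x_i)x_{i1}$ for $f\in P$ and $\partial x_{ij}=x_{i,j+1}$. We set
$$R_\infty=P_\infty/(\partial^jf: f\in I,\ j\geq 0).$$
It suffices to let $f$ run through generators of $I$. Each graded piece $(R_\infty)_w$ is a finite $R$-module. By the chain rule, a local homomorphism $R\to R'$ extends to a graded differential homomorphism $R_\infty\to R'_\infty$.

\vspace{5pt}\noindent $\ast$ The \textit{arc algebra} of $R$ is $\cA(R)=R_\infty/\m R_\infty$. It is a graded quotient of $T=k[x_{ij}]_{1\leq i\leq n,\,j\geq 1}$. Through $x_i\mapsto\sum_{j\geq 1}x_{ij}t^j/j!$, it represents the functor sending a $k$-algebra $B$ to the set of homomorphisms $R\to B[[t]]$ which map $\m$ into $tB[[t]]$. For $R=\widehat{\cO}_{X,x}$, it is thus the coordinate ring of the fiber of $\cL(X)$ over $x$.

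\begin{definition}
The arc Hilbert--Poincar\'e series and the growth of $R$ are
$$H_R(q)=\sum_{w\geq 0}\dim_k\cA(R)_w\,q^w,\qquad c(R)=\frac{6}{\pi^2}\,\liminf_{\eps\to 0}\ \eps\log H_R(q).$$
If $R=\widehat{\cO}_{X,x}$, we write $H_{X,x}$ and $c(X,x)$.
\end{definition}

The series converges for $q<1$, since it is dominated by $\Pi(q)^n$. If $R'$ is a quotient of $R$, then $c(R')\leq c(R)$.

\subsection{Basic properties}\label{sec-basic}

For $0\leq y\leq 1$, dominated convergence gives
\begin{equation}\label{dilog}
\eps\log\prod_{j\geq 1}(1-yq^j)^{-1}=\sum_{s\geq 1}\frac{y^s}{s}\cdot\frac{\eps}{e^{s\eps}-1}\longrightarrow \Li(y)\qquad(\eps\to 0).
\end{equation}
In particular $\eps\log\Pi(q)\to\pi^2/6$, so a smooth point of dimension $d$ has growth $d$. Since $\Li'(y)=-\log(1-y)/y$, we also have
\begin{equation}\label{nearone}
\Li(e^{-\delta})=\frac{\pi^2}{6}-\delta\log\frac1\delta+O(\delta)\qquad(\delta\to 0^+).
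\end{equation}

Let $B=\oplus_{w\geq 0}B_w$ be a graded $k$-algebra. If the $B_w$ are finite dimensional, we denote its Hilbert series by $\mathrm{Hilb}_B(q)$. If $B=F^0\supset F^1\supset\cdots$ is a filtration by homogeneous ideals with $F^aF^b\subset F^{a+b}$, we put
$$G_B(z,q)=\sum_{a,w\geq 0}\dim_k(B/F^{a+1})_w\,z^aq^w.$$
Quotients of $B$ get the induced filtration.

\begin{lemma}\label{cut}
Fix real numbers $z,q\in(0,1)$. Let $(g_l)$ be a finite or infinite sequence of elements $g_l\in B_{w_l}$, with finitely many $g_l$ of each weight, and put $B'=B/(g_l)_l$.
\begin{enumerate}
\item If $\mathrm{Hilb}_B(q)<\infty$, then $\mathrm{Hilb}_{B'}(q)\geq \mathrm{Hilb}_B(q)\prod_l(1-q^{w_l})$.
\item If $G_B(z,q)<\infty$ and $g_l\in F^{a_l}$ for all $l$, then
$$G_{B'}(z,q)\geq G_B(z,q)\prod_l(1-z^{a_l}q^{w_l}).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For a single element $g_1$, point (2) follows from the exact sequences
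$$(B/F^{a+1-a_1})_{w-w_1}\xrightarrow{\ g_1\ }(B/F^{a+1})_w\longrightarrow (B'/F^{a+1})_w\longrightarrow 0,$$
where $F^a=B$ for $a\leq 0$. We now have an inequality between non-negative real numbers, so it can be iterated. For an infinite sequence, each coefficient of the series decreases and stabilizes as we add more $g_l$, and we pass to the limit by dominated convergence. The proof of (1) is the same.
\end{proof}

For a variety $X$, we denote by $H^{red}_{X,x}(q)$ the Hilbert series of the scheme-theoretic fiber of $\cL(X)_{red}\to X$ over $x$. It equals $H_{X,x}(q)$ if $\cL(X)$ is reduced.

\begin{prop}\label{reduced}
Let $X$ be a variety of dimension $d$ at a closed point $x$. Then $H^{red}_{X,x}(q)\geq \Pi(q)^d$, and $\eps\log H^{red}_{X,x}(q)\to d\pi^2/6$ as $\eps\to 0$.
\end{prop}
\begin{proof}
We may assume that $X$ is closed in $\mathbb{A}^n$ and that all its irreducible components $X_\alpha$ contain $x$. Let $N=\oplus_w N_w$ be the coordinate ring of $\cL(X)_{red}$. Each $N_w$ is a finite $\cO(X)$-module. Its generic rank on a component of dimension $d$ is $p_d(w)$, so its fiber at $x$ has dimension at least $p_d(w)$. This proves the first assertion.

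Choose disjoint dense affine opens $U_\alpha\subset X_\alpha$, each with \'etale coordinates $u_1,\ldots,u_{d_\alpha}$. The union of the $\cL(U_\alpha)$ is dense in $\cL(X)$ by Kolchin's theorem \cite[3.1 and 3.6]{NS}. Hence $N$ embeds in the product of the rings $\cO(U_\alpha)\otimes_k k[u_{lj}]$, where $u_{lj}=\partial^ju_l$ for $j\geq 1$.

Fix $\alpha$. Let $V\subset\cO(U_\alpha)$ be a finite dimensional subspace which generates the algebra and contains $1,x_1,\ldots,x_n$. Choose $b\geq 0$ such that every $\partial/\partial u_l$ maps $V$ into $V^{b+1}$. By induction on $j$, the image of $x_{ij}$ lies in $V^{bj+1}\otimes k[u_{l\bullet}]_j$. So any monomial of weight $w$ in the $x_{ij}$, $j\geq1$, has its image in $V^{(b+1)w}\otimes k[u_{l\bullet}]_w$. These monomials generate $N_w$, and $\dim V^s$ grows polynomially in $s$. It follows that $N_w$ is generated by at most $C(w+1)^Cp_d(w)$ elements, for some constant $C$.

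For fixed $\eta\in(0,1)$ we have $(w+1)^Cq^{\eta w}=O(\eps^{-C})$, uniformly in $w$. Therefore $H^{red}_{X,x}(q)=O\bigl(\eps^{-C}\,\Pi(q^{1-\eta})^d\bigr)$. We conclude by applying (\ref{dilog}) and letting $\eta$ tend to $0$.
\end{proof}

\subsection{Valuations and growth}\label{sec-val}

Let $S$ be a complete local algebra, put $Q=k[[u_1,\ldots,u_e]]$, and denote by $\nu$ the $u_1$-adic valuation. We call a local homomorphism $\varphi:S\to Q$ a \textit{divisorial chart} if $\varphi(\m)\subset u_1Q$ and if there are $y_1,\ldots,y_e\in\m$ whose Jacobian determinant $J=\det(\partial\varphi(y_i)/\partial u_l)$ is non-zero.

\begin{theorem}\label{lower}
Let $\varphi$ be a divisorial chart, with $J$ as above. There are positive integers $\gamma_1,\ldots,\gamma_e$ with sum $\nu(J)+1$ which have the following property. If $N\geq1$ and $f_1,\ldots,f_r\in\m$ satisfy $\nu(\varphi(f_l))\geq N$, then $R=S/(f_1,\ldots,f_r)$ satisfies
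$$\frac{\pi^2}{6}\,c(R)\ \geq\ \sum_{i=1}^e\Li(z^{\gamma_i})-r\,\Li(z^N)\qquad\text{for all }z\in(0,1).$$
\end{theorem}
\begin{proof}
\textit{Step 1: a filtration on $S_\infty$.} Let $K$ be the fraction field of $Q$ and let $O\subset K$ be the valuation ring of $\nu$. Put $v_{1j}=u_{1j}/u_1$, and $v_{lj}=u_{lj}$ for $l\geq 2$. We extend $\nu$ to the Gauss valuation on $K[v_{lj}]\supset Q_\infty$, so that the value of a polynomial is the minimum of the values of its coefficients. Then $\nu\geq 0$ on $Q_\infty$, and $\nu\geq 1$ on the differential ideal $(u_1,u_{11},u_{12},\ldots)$. Define
$$F^a=\{b\in S_\infty:\nu(\varphi(b))\geq a\}.$$
This is a multiplicative filtration by homogeneous ideals. We have $\m\subset F^1$, and $\partial^jf_l\in F^N$ for all $j\geq0$ by the Leibniz rule.

By Nakayama's Lemma, $(R_\infty)_w$ is generated over $R$ by $\dim\cA(R)_w$ elements. Since $\m^{a+1}\subset F^{a+1}$, we find
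\begin{equation}\label{GH}
G_{R_\infty}(z,q)\leq H_R(q)\sum_{a\geq 0}\dim_k(R/\m^{a+1})\,z^a.
\end{equation}
The last sum is finite and independent of $q$. The same argument for $S$ shows that $G_{S_\infty}(z,q)<\infty$.

\textit{Step 2: the integers $\gamma_i$.} Consider the linear forms
$$\ell_i=u_1\frac{\partial\varphi(y_i)}{\partial u_1}\,v_1+\sum_{l\geq 2}\frac{\partial\varphi(y_i)}{\partial u_l}\,v_l\ \in\ \Lambda=Ov_1\oplus\cdots\oplus Ov_e.$$
They belong to $u_1\Lambda$, and their determinant is $u_1J\neq0$. Choose an $O$-basis $b_1,\ldots,b_e$ of $\Lambda$ adapted to the flag spanned by $\ell_1,\ell_2,\ldots$ over $K$. After multiplying the $b_i$ by units, we have
$$\ell_i\in u_1^{\gamma_i}b_i+\sum_{l<i}Ob_l,\qquad \gamma_i\geq 1,\qquad \sum_i\gamma_i=\nu(J)+1.$$
Let $\ell_{ij}$ and $b_{ij}$ be the forms obtained by substituting $v_{lj}$ for $v_l$. Since the base change is invertible over $O$, the valuation $\nu$ is also the Gauss valuation for the variables $b_{ij}$. By the chain rule, for $j\geq 1$,
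$$\varphi(\partial^jy_i)=\ell_{ij}+(\text{terms of degree}\geq 2\text{ in the variables }v).$$

\textit{Step 3: a lower bound for $S_\infty$.} Let $Y_{ij}$, for $1\leq i\leq e$ and $j\geq 1$, be indeterminates of weight $j$. For a monomial $\mu=\prod Y_{ij}^{m_{ij}}$, put $\gamma(\mu)=\sum m_{ij}\gamma_i$. Let $\Phi\in k[Y_{ij}]$ be non-zero, and assume that $\gamma(\mu)\leq a$ for all its monomials. We claim that $\Phi(\partial^jy_i)\notin F^{a+1}$.

Let $\Phi_0$ be the part of $\Phi$ of lowest total degree. Then $\Phi_0(\ell_{ij})$ is the part of lowest total degree of $\varphi(\Phi(\partial^jy_i))$. Order the pairs $(i,j)$ lexicographically, and use the resulting lexicographic order on monomials. The leading term of $\ell_{ij}$ is $u_1^{\gamma_i}b_{ij}$. So, if $\lambda\mu$ is the leading term of $\Phi_0$, then the leading term of $\Phi_0(\ell_{ij})$ is $\lambda u_1^{\gamma(\mu)}\mu(b_{ij})$. This coefficient has value at most $a$, which proves the claim.

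Thus $\dim(S_\infty/F^{a+1})_w$ is at least the number of monomials $\mu$ of weight $w$ with $\gamma(\mu)\leq a$. In particular,
$$G_{S_\infty}(z,q)\geq\prod_{i=1}^e\prod_{j\geq 1}(1-z^{\gamma_i}q^j)^{-1}.$$

\textit{Step 4: imposing the equations.} We apply Lemma \ref{cut}(2) to the elements $\partial^jf_l$ and get
$$G_{R_\infty}(z,q)\geq\prod_{j\geq 0}(1-z^Nq^j)^r\cdot\prod_{i=1}^e\prod_{j\geq 1}(1-z^{\gamma_i}q^j)^{-1}.$$
Keeping $z$ fixed and letting $\eps\to0$, we obtain the result from (\ref{GH}) and (\ref{dilog}).
\end{proof}

\begin{cor}\label{trunc}
For every complete local algebra $S$, we have
$$\lim_{N\to\infty}c(S/\m^N)\geq\dim S.$$
\end{cor}
\begin{proof}
The sequence is non-decreasing. Passing to a quotient, we may assume that $S$ is a domain of dimension $e\geq 1$. We first construct a divisorial chart with $e$ variables.

Choose a finite extension $P_0=k[[y_1,\ldots,y_e]]\subset S$, and $0\neq D\in P_0$ such that $S[1/D]$ is \'etale over $P_0[1/D]$. Choose a point $(1,\alpha_2,\ldots,\alpha_e)$ of $k^e$ where the initial form of $D$ does not vanish. For $b\geq1$, define $P_0\to Q$ by
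$$y_1\mapsto u_1^b,\qquad y_i\mapsto u_1^b(\alpha_i+u_i)\quad(i\geq 2).$$
This map has non-zero Jacobian, and it sends $D$ to a unit times a power of $u_1$. By Abhyankar's Lemma \cite[XIII.5.3]{SGA}, the pull-back of $S$ to $Q[1/u_1]$ splits for a suitable $b$. The map then extends to $\varphi:S\to Q[1/u_1]$. By integrality, $\varphi(S)\subset Q$ and $\varphi(\m)\subset u_1Q$. So $\varphi$ is a divisorial chart.

If $\m$ has $n$ generators, then $\m^N$ has at most $(N+1)^n$ generators, and these have value at least $N$. Theorem \ref{lower} gives
$$\frac{\pi^2}{6}\,c(S/\m^N)\geq\sum_{i=1}^e\Li(z^{\gamma_i})-(N+1)^n\,\Li(z^N),$$
where the $\gamma_i$ do not depend on $N$. Now let first $N\to\infty$ and then $z\to 1$.
\end{proof}

\section{Growth and singularities}

\subsection{Complete intersections}\label{sec-lci}

Even for a log canonical complete intersection, the equations of $\cA(R)$ need not form a regular sequence. The next lemma replaces them by a regular sequence while changing only finitely many weights. We denote by $T_m$ the subring $k[x_{ij}]_{j\leq m}$ of $T$. The height of an ideal of $T_m$ does not change when we adjoin more variables.

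\begin{lemma}\label{regular}
Assume that $n>2r$. For $1\leq l\leq r$ and $j\geq 1$, let $g_{lj}\in T$ be homogeneous of weight $j$, and put $I_m=(g_{lj}:j\leq m)\subset T_m$. Suppose that there are $m_0\geq 1$ and $\Delta\geq 0$ such that $\hgt I_m=rm-\Delta$ for all $m\geq m_0$.

Then, for some $m_1\geq m_0$, the ideal of $T$ generated by all the $g_{lj}$ contains a homogeneous regular sequence which consists of $rm_1-\Delta$ elements of positive weight, followed by $r$ elements of weight $j$ for each $j>m_1$.
\end{lemma}
\begin{proof}
Choose $m_1\geq m_0$ such that $n(m-m_0-1)/2>rm$ for all $m>m_1$. Put $K=I_{m_0}$ and $h=\hgt K$. List the $g_{lj}$ with $j>m_0$ as $g_1,g_2,\ldots$ by non-decreasing weight, and put $K_s=K+(g_1,\ldots,g_s)$. Each $g_s$ raises the height by at most one, so our hypothesis forces $\hgt K_s=h+s$ for every $s$.

We construct inductively ideals $J_s\subset K_s$, generated by homogeneous regular sequences of length $h+s$, such that
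$$\sqrt{J_s+K}=\sqrt{K_s}.$$
For $J_0$ we take any homogeneous regular sequence of length $h$ in $K$. Suppose that $J_s$ is constructed, and let $m$ be the weight of $g=g_{s+1}$. All elements chosen so far will lie in $T_m$, and we work in this ring. Put $N=m_0!$ if $m\leq m_1$, and $N=1$ otherwise. Let $V$ be the part of weight $Nm$ of the ideal $KT_m$. We look for $b\in V$ such that $g^N+b$ is regular modulo $J_s$; then $J_{s+1}=J_s+(g^N+b)$ has the required properties.

The associated primes $\p$ of $J_s$ are homogeneous of height $h+s\leq rm$. As $k$ is infinite, it suffices to show for each $\p$ that the affine space $g^N+V$ is not contained in $\p$.

If $\p\supset K$, then $\p\supset K_s$. Since $\hgt K_{s+1}>\hgt\p$, we have $g^N\notin\p$.

Otherwise, $K$ has a generator $\kappa\notin\p$ of weight $w\leq m_0$, and we show that $V\not\subset\p$. If $m\leq m_1$, then $\kappa^{Nm/w}\in V\setminus\p$. Suppose that $m>m_1$ and $V\subset\p$. Then $\p$ contains all products $x_{ij}x_{i',m-w-j}$ with $1\leq j<m-w$. So, for each such $j$, it contains either all $n$ variables of weight $j$ or all $n$ variables of weight $m-w-j$. This gives $\hgt\p\geq n(m-w-1)/2>rm$, a contradiction.
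\end{proof}

\begin{theorem}\label{main}
Let $X$ be a local complete intersection of dimension $d$, and let $x$ be a closed point of $X$.
\begin{enumerate}
\item If $X$ is log canonical at $x$, then
$$H_{X,x}(q)\asymp(1-q)^{\mld_x(X)-d}\,\Pi(q)^d.$$
\item If $X$ is not log canonical at $x$, then $c(X,x)>d$.
\end{enumerate}
In particular, $X$ is log canonical at $x$ if and only if $c(X,x)=d$, and in all cases
$$\mld_x(X)=d-\lim_{q\to 1^-}\frac{\log\bigl(H_{X,x}(q)/\Pi(q)^d\bigr)}{\log\bigl(1/(1-q)\bigr)}.$$
\end{theorem}
\begin{proof}
Embed $X$ near $x$ in a smooth variety $M$ of dimension $n=d+r$, with local equations $f_1,\ldots,f_r$, and put $P=\widehat{\cO}_{M,x}$.

(1) Let $g_{lj}\in T$ be the class of $\partial^jf_l$, and define $I_m$ as in Lemma \ref{regular}. Then $\cL_m(X)_x=\Spec T_m/I_m$, and the arc algebra is the quotient of $T$ by all the $g_{lj}$. Put
$$\Delta_m=\dim T_m/I_m-dm=rm-\hgt I_m.$$
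The sequence $(\Delta_m)$ is non-decreasing, because $I_{m+1}$ arises from $I_m$ by adding $r$ homogeneous elements. By Theorem \ref{emy}, it is equal to $\Delta=d-\mld_x(X)$ for all $m$ beyond some $m_0\geq 1$.

For the lower bound, we apply Lemma \ref{cut}(1) to $T/I_{m_0}T$ and the $g_{lj}$ with $j>m_0$. This yields
$$H_{X,x}(q)\geq \mathrm{Hilb}_{T_{m_0}/I_{m_0}}(q)\prod_{j>m_0}(1-q^j)^{-d}.$$
The first factor has a pole of order $dm_0+\Delta$ at $q=1$. Hence the right hand side is $\asymp(1-q)^{-\Delta}\Pi(q)^d$.

For the upper bound, we may assume that $n>2r$. Indeed, adding a variable which does not occur in the equations increases $n$ and $d$ by one, multiplies $H_{X,x}$ by $\Pi$, and does not change the $\Delta_m$. The arc algebra is a quotient of $T$ modulo the regular sequence of Lemma \ref{regular}. If $w_1,\ldots,w_{rm_1-\Delta}$ are the weights of the initial elements of this sequence, then
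$$H_{X,x}(q)\leq\Pi(q)^d\cdot\frac{\prod_{i=1}^{rm_1-\Delta}(1-q^{w_i})}{\prod_{j=1}^{m_1}(1-q^j)^r}\asymp(1-q)^{-\Delta}\,\Pi(q)^d.$$

(2) There is a prime divisor $E$ over $M$, with center $\{x\}$, such that $A=A_M(E)$ and $N=\min_l\mathrm{ord}_E(f_l)$ satisfy $A<rN$. Complete a smooth model containing $E$ at a general closed point of $E$, and choose coordinates there such that $E$ is given by $u_1=0$. We obtain a divisorial chart $\varphi:P\to k[[u_1,\ldots,u_n]]$. For the coordinates $y_i=x_i$, it satisfies $\nu(J)+1=A$. Theorem \ref{lower} with $z=e^{-\delta}$, combined with (\ref{nearone}), gives
$$\frac{\pi^2}{6}\,c(X,x)\geq\frac{\pi^2}{6}\,(n-r)+(rN-A)\,\delta\log\frac1\delta+O(\delta).$$
For small $\delta>0$, the right hand side exceeds $d\pi^2/6$.

The last assertions follow from (1), (2) and (\ref{dilog}).
\end{proof}

\begin{cor}\label{nil}
Let $X$ be a reduced local complete intersection of dimension $d$, and let $x$ be a closed point. If $X$ is log canonical at $x$, then
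$$H_{X,x}(q)/H^{red}_{X,x}(q)=O\bigl((1-q)^{\mld_x(X)-d}\bigr).$$
Otherwise there is $\eta>0$ such that, for $q$ close to $1$,
$$H_{X,x}(q)/H^{red}_{X,x}(q)\geq e^{\eta/(1-q)}.$$
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{reduced}.
\end{proof}

\subsection{Varieties with reduced arc scheme}\label{sec-red}

From now on we make no assumption on the equations of the singularity.

\begin{prop}\label{fat}
Let $R$ be a complete local algebra of embedding dimension $n$. If $C>0$ and $c(R)\leq C$, then
$$n\leq a\,e^{a+1},\qquad\text{where } a=\pi\sqrt{C/3}.$$
\end{prop}
\begin{proof}
We may assume that $\m^2=0$ and $n\geq a$. Then $\cA(R)$ is the quotient of $T$ by the coefficients of all products $x_i(t)x_{i'}(t)$, where $x_i(t)=\sum_{j\geq 1}x_{ij}t^j/j!$.

Let $\lambda$ be a linear form on the polynomials of degree $N$ in $T$ which vanishes in large weights. We attach to it the polynomials
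$$\Phi_{i_1,\ldots,i_N}(t_1,\ldots,t_N)=\lambda\bigl(x_{i_1}(t_1)\cdots x_{i_N}(t_N)\bigr).$$
This identifies such forms with the families of polynomials which are divisible by $t_1\cdots t_N$ and invariant under simultaneous permutation of the indices and the variables. Weight corresponds to degree in the $t_l$. The form $\lambda$ factors through $\cA(R)$ if all these polynomials vanish on the diagonals $t_l=t_{l'}$.

Fix $m\geq 1$. Every set of $N$ distinct pairs $(\alpha_s,\beta_s)$, with $1\leq\alpha_s\leq n$ and $0\leq\beta_s<m$, defines such a family:
$$\Phi_{i_1,\ldots,i_N}=t_1\cdots t_N\prod_{l<l'}(t_l-t_{l'})\cdot\det\bigl(\delta_{i_l,\alpha_s}\,t_l^{\beta_s}\bigr)_{l,s}.$$
These families are linearly independent, since the determinants correspond to distinct basis vectors of $\bigwedge^N(k^n\otimes k[t])$. They are homogeneous of degree at most $N(N+1)/2+Nm$. Therefore, for $1\leq N\leq nm$,
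$$H_R(q)\geq\binom{nm}{N}q^{N(N+1)/2+Nm}\geq\Bigl(\frac{nm}{N}\Bigr)^Nq^{N(N+1)/2+Nm}.$$
Taking $m=\lceil 1/\eps\rceil$ and $N=\lfloor a/\eps\rfloor$, and letting $\eps\to 0$, we find
$$\frac{a^2}{2}=\frac{\pi^2}{6}\,C\geq a\log\frac na-\frac{a^2}{2}-a.$$
This is the stated bound.
\end{proof}

\begin{theorem}\label{compact}
Fix an integer $d\geq 0$ and a real number $0<C<d+1$. The complete local algebras $R$ of dimension $d$ with $c(R)\leq C$ have bounded multiplicity.
\end{theorem}
\begin{proof}
Suppose that $R_1,R_2,\ldots$ are such algebras, with multiplicities tending to infinity. By Proposition \ref{fat}, we can write $R_i=P/I_i$, with $P=k[[x_1,\ldots,x_n]]$ independent of $i$. Fix a non-principal ultrafilter on the indices, to which ``almost all'' will refer, and let $k^*$ be the ultrapower of $k$. It is algebraically closed.

For each $N$, the ultraproduct of the algebras $R_i/\m^N$ is a quotient of $k^*[[x_1,\ldots,x_n]]/\m^N$. These quotients are compatible. So there is a complete local $k^*$-algebra $S$ such that $S/\m^N$ is this ultraproduct for every $N$.

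\textit{Claim: $\dim S\geq d+1$.} Otherwise, there are $y_1,\ldots,y_d$ in the maximal ideal of $S$ and $N\geq 1$ with $\m^N\subset(y_1,\ldots,y_d)$. Representing the $y_l$ modulo $\m^{N+1}$, we find, for almost all $i$, a proper ideal $\mathfrak{q}_i\subset R_i$ with $d$ generators such that $\m^N\subset\mathfrak{q}_i+\m^{N+1}$. By Nakayama's Lemma, $\m^N\subset\mathfrak{q}_i$, so $\mathfrak{q}_i$ is a parameter ideal. The multiplicity of $R_i$ is then at most $\dim_kR_i/\mathfrak{q}_i\leq\dim_kP/\m^N$. This contradiction proves the claim.

By Corollary \ref{trunc} over $k^*$, we can now fix $N$ with $c(S/\m^N)>C$. Let $\mathcal{H}$ be the projective $k$-scheme which parametrizes the quotient algebras of $P/\m^N$ of the same length as $S/\m^N$. The algebra $S/\m^N$ is a $k^*$-point of $\mathcal{H}$. Let $Z\subset\mathcal{H}$ be the closure of its image. Since $Z$ is defined by finitely many equations over $k$, it contains the point $R_i/\m^N$ for almost all $i$. Fix one such $i$.

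For each $w$, the weight $w$ parts of the arc algebras are the fibers of a coherent sheaf on $\mathcal{H}$: they are the quotients of the weight $w$ part of $T$ by relations which depend algebraically on the point. On $Z$, their dimension is therefore minimal at the generic point. So $H_{R_i/\m^N}\geq H_{S/\m^N}$ coefficientwise, and
$$c(R_i)\geq c(R_i/\m^N)\geq c(S/\m^N)>C,$$
which is a contradiction.
\end{proof}

\begin{theorem}\label{bounded}
For every $d\geq 1$, there is an integer $B(d)$ with the following property. Let $X$ be a variety whose arc scheme is reduced, and let $x$ be a closed point at which $X$ has dimension $d$. Then $c(X,x)=d$, the multiplicity of $X$ at $x$ is at most $B(d)$, and
$$\dim_k\m_x/\m_x^2\leq \pi\sqrt{d/3}\,\exp\bigl(1+\pi\sqrt{d/3}\bigr).$$
\end{theorem}
\begin{proof}
We have $H_{X,x}=H^{red}_{X,x}$, so $c(X,x)=d$ by Proposition \ref{reduced}. Now apply Proposition \ref{fat} and Theorem \ref{compact} with $C=d$.
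\end{proof}

\subsubsection*{Examples}

1. Let $X_s$ be the surface $x^2+y^3+z^s=0$. For $s=5$, the origin is a rational double point, and (\ref{formula}) agrees with the known series $(1-q)^{-1}\Pi(q)^2$ of \cite{BMS,Mo}. For $s=6$, the singularity is simple elliptic, its minimal log discrepancy is $0$, and $H_{X_6,0}(q)\asymp(1-q)^{-2}\Pi(q)^2$. For $s\geq 7$, it is not log canonical, so $c(X_s,0)>2$ and the nilpotent functions account for an exponential factor in $H_{X_s,0}$.

2. The terminal quotient singularity $\frac1s(1,-1,1)$ has embedding dimension greater than $s$, since the invariants $x^az^{s-a}$, $0\leq a\leq s$, are minimal generators. By Theorem \ref{bounded}, its arc scheme is non-reduced for all large $s$. Similarly, the projective varieties of a given dimension whose affine cones have reduced arc schemes have bounded degree and span linear spaces of bounded dimension.

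\begin{remark}
The variety of $a\times a$ matrices of rank at most one has a reduced arc scheme \cite{LS}. It has dimension $d=2a-1$, embedding dimension $a^2$ and multiplicity $\binom{2a-2}{a-1}$. So the optimal bounds in Theorem \ref{bounded} are at least quadratic in $d$ for the embedding dimension, and at least exponential for the multiplicity. We do not know whether the embedding dimension is bounded by a polynomial in $d$.
\end{remark}

\end{document}
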